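\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Perv}{Perv}

\title{Exotic localization of Harish-Chandra modules}
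\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the principal block of Harish-Chandra modules for $GL(N,\R)$, $Sp(2n,\R)$ or $SO(2a+1,2b)$ is equivalent to the category of all equivariant perverse sheaves for a different action, one with connected stabilizers. For $GL(2n,\R)$ this is the action of the symplectic group on pairs of a vector and a flag. It follows that the exotic $W$-graph of Henderson and Trapa is dual to that of $U(n,n)$. We determine its poset of cells, which for $n\geq4$ is not the conjectured one.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_\R$ be a real reductive group, and let $G$ and $K$ be the complexifications of $G_\R$ and of a maximal compact subgroup. The \emph{localization theorem} of Beilinson and Bernstein \cite{bb} identifies Harish-Chandra modules of trivial infinitesimal character with $K$-equivariant perverse sheaves on the flag variety $G/B$. It gives a bijection
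\begin{equation}\label{bbeqn}
\{\text{irreducible modules}\}\;\longleftrightarrow\coprod_{x\in K\backslash G/B}\Irr\pi_0(K_x),
\end{equation}
where $K_x$ is the stabilizer of $x$. For $U(p,q)$, $GL(n,\mathbb{H})$ and $Sp(p,q)$ the stabilizers are connected, so modules correspond to orbits. In the first two cases, conormal geometry then describes the cells by Robinson--Schensted algorithms \cite{trapa}. For the other noncompact real forms of types $A$, $B$, $C$ there are disconnected stabilizers, and many modules can share one orbit.

Component groups also complicate the nilpotent cone of $Sp_{2n}$. Kato \cite{k1,k2} discovered that they disappear in an `exotic' version of that cone, which involves an extra vector. Henderson and Trapa \cite{ht} took this idea to the flag variety, letting $Sp_{2n}$ act on $\C^{2n}\times GL_{2n}/B$. Their exotic Robinson--Schensted correspondence attaches to each orbit a tableau and an element of a set $\cQ_{2n}'$ of bipartitions. They conjectured that the associated Hecke module is a $W$-graph module with cells indexed by $\cQ_{2n}'$, and predicted the order on these cells. They also noticed that $\cQ_{2n}'$ indexes the cells of $U(n,n)$, and left this unexplained \cite[Remark 4.2]{ht}. The exotic character sheaves which motivated their work were later classified by Shoji and Sorlin \cite{ss}.

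We show that the category they studied is a category of Harish-Chandra modules, for the group $GL(2n,\R)$. Moreover, each of the classical groups of types $A$, $B$, $C$ with disconnected stabilizers has such a model. For every row of Table \ref{models} we construct an equivalence
\begin{equation}\label{maineqn}
\{\text{principal block of }G_\R\}\;\cong\;\Perv_H(V\times G'/B'),
\end{equation}
which we call \emph{exotic localization}. The principal block is the block of the trivial representation. The equivalence extends to equivariant derived categories and respects the Hecke algebra actions (Theorem \ref{mainthm}). All stabilizers on the right are connected, so in place of \eqref{bbeqn} we get a bijection between irreducible modules and orbits. For example, the irreducible modules in the principal block of $Sp(2n,\R)$ correspond to the $GL_n$-orbits in the flag variety of $SO_{2n+1}$.

\begin{table}[ht]
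\[
\begin{array}{|c|c|c|c||c|c|c|}
\hline
&G_\R&G&K&G'&H&V\\
\hline
(1)&GL(2n,\R)&GL_{2n}&O_{2n}&GL_{2n}&Sp_{2n}&\C^{2n}\\
(2)&GL(2n+1,\R)&GL_{2n+1}&O_{2n+1}&GL_{2n+1}&Sp_{2n}&0\\
(3)&Sp(2n,\R)&Sp_{2n}&GL_n&SO_{2n+1}&GL_n&0\\
(4)&SO(2a+1,2b)&SO_{2n+1}&S(O_{2a+1}\times O_{2b})&Sp_{2n}&Sp_{2a}\times Sp_{2b}&\C^{2b}\\
\hline
\end{array}
\]
\caption{Real groups and their exotic models. In (4), $n=a+b$.}\label{models}
\end{table}

The connection with $U(n,n)$ is now Vogan duality \cite{vogan}. More generally, \eqref{maineqn} turns Vogan duality into a duality of $W$-graphs for three pairs of spherical varieties (Corollary \ref{dualcor}). Two of these are known dual pairs in the relative Langlands program \cite{bsv,cdmn,lwx}. For dual pairs, Finkelberg, Ginzburg and Travkin \cite{fgt} conjectured a Koszul duality and a matching of Weyl group representations. Braverman, Finkelberg and Travkin \cite{bft} deduce a $\mathbb{Z}/2$-graded form of the former from the local conjecture of \cite{bsv}. Kapon and Shtotland \cite{ks} prove the latter for the pair involving row (2); see also \cite{mqyz} for the Hecke modules of spherical varieties. Our duality is unconditional and matches the canonical bases. To our knowledge, the equivalence \eqref{maineqn} has not been proposed before.

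The table was suggested by Kato's deformation in characteristic $2$ \cite{k2} and by the special isogeny between types $B$ and $C$, but the proofs stay in characteristic $0$. We follow Soergel's method \cite{soergel} of describing both sides of an equivalence by the same modules. For the left side of \eqref{maineqn}, such a description is due to Bezrukavnikov and Vilonen \cite{bv} and to Larson and Romanov \cite{lr}. On the right side, the orbits in rows (1)--(3) were classified by Matsuki \cite{matsuki}, but we will not need the classification.

In Section 2, we prove that the exotic stabilizers are connected. In Section 3, we show that all exotic simple objects occur in a family of Bott--Samelson complexes. In Section 4, we match these with the Bott--Samelson complexes on $G/B$ and deduce \eqref{maineqn}. In Section 5, we determine the exotic cells and their order. Section 6 concerns the blocks which we do not treat.

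\section{$H$-orbits in $V\times G/B$}

A \emph{triple} $(G,H,V)$ consists of a connected reductive complex group, a reductive subgroup, and a representation of the subgroup. Its variety is $X=V\times G/B$. The \emph{exotic triples} are the triples $(G',H,V)$ of Table \ref{models}, with $n,a,b\geq0$. We drop the primes until Section 4. In rows (2), (3), (4), the embedding of $H$ comes from the respective decompositions
\[
\C^{2n+1}=\C^{2n}\oplus\C e,\qquad \C^{2n+1}=L\oplus L^*\oplus\C,\qquad \C^{2n}=\C^{2a}\oplus\C^{2b}.
\]
We view points of $G/B$ as flags $F_\bullet$ in the standard representation, self-dual in types $B$ and $C$.

Call a triple \emph{admissible} if it is a product of exotic triples and of symmetric triples $(GL_k\times GL_k,GL_k,0)$ and $(GL_{p+q},GL_p\times GL_q,0)$. Fix a maximal torus $S$ of $H$. For a cocharacter $\lambda$ of $S$, the fixed points form a \emph{Levi triple} $(G^\lambda,H^\lambda,V^\lambda)$. Decomposing the standard representation into eigenspaces, we see that it is again admissible. We call $\lambda$ \emph{regular} if $G^\lambda$ is a torus. Regular cocharacters exist, and they have $V^\lambda=0$.

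An exotic triple is \emph{basic} if it belongs to row (1) or (3) with $n\leq1$, to row (2) with $n=0$, or to row (4) with $ab=0$. The orbits of basic triples are easy to list. In row (3) with $n=1$, a torus acts on $\mathbb{P}^1$ with trivial generic stabilizer. In the other cases $H$ is transitive on $G/B$, and the orbits are given by the conditions $v=0$ and, if $V\neq0$, $v\in F_j\setminus F_{j-1}$.

\begin{lem}\label{openlem}
For an exotic triple which is not basic, $X$ has an open $H$-stable subset of the form $H\times^{H_1}X_1$. Here $X_1$ is the variety of an admissible triple $(G_1,H_1,V_1)$ with $H_1\subseteq H$ and $0<\dim G_1/B_1<\dim G/B$.
\end{lem}
\begin{proof}
In row (1), require $F_2$ to be nondegenerate. Fixing $F_2$ leaves $H_1=Sp_2\times Sp_{2n-2}$, and $X_1$ is the product of the varieties of row (1) for $1$ and $n-1$.

In row (2), require $e\notin F_{2n}$. Then $F_{2n}$ is the graph of a linear form on $\C^{2n}$, and the rest of the flag projects to a flag in $\C^{2n}$. This open set is the variety of row (1), with $H_1=H$.

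In row (3), require $F_1\not\subset L\oplus L^*$. Then $F_1$ is spanned by $(u,u^*,1)$, where $u^*(u)$ is a fixed nonzero number. Such lines form one orbit with stabilizer $GL_{n-1}$. Passing to $F_1^\perp/F_1$ gives row (3) for $n-1$.

In row (4), require $F_2$ to project onto nondegenerate planes in both $\C^{2a}$ and $\C^{2b}$. Then $F_2$ is the graph of an anti-symplectic isomorphism between these planes. Such $F_2$ form one orbit with stabilizer $Sp_2\times Sp_{2a-2}\times Sp_{2b-2}$. Here $X_1$ is the product of row (1) for $n=1$ and row (4) for $(a-1,b-1)$.
\end{proof}

For a simple reflection $s$, let $\pi_s:X\to V\times G/P_s$ be the usual $\mathbb{P}^1$-bundle, and let $\ell_s(y)$ be its fibre through $y$. For an exotic triple, let $X^\circ$ be the set where $v\neq0$, or all of $X$ if $V=0$. The next proof uses the rank one analysis of \cite{rs,knop}.

\begin{prop}\label{connprop}
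For an admissible triple, $H$ has finitely many orbits in $X$, and all stabilizers are connected.
\end{prop}
\begin{proof}
This is well known for the symmetric pairs
\[
GL_k\subset GL_k\times GL_k,\quad GL_p\times GL_q\subset GL_{p+q},\quad Sp_{2n}\subset GL_{2n},\quad Sp_{2a}\times Sp_{2b}\subset Sp_{2n}.
\]
So it is enough to consider $X^\circ$ for an exotic triple. It has an open orbit with connected stabilizer, by inspection in the basic cases, and otherwise by Lemma \ref{openlem} and induction on $\dim G/B$. Since $X^\circ=H\times^{H_v}G/B$, there are finitely many orbits by \cite{brion,vinberg}.

Suppose that $y\in X^\circ$ is not in the open orbit. Then $\overline{Hy}$ cannot be a union of lines of type $s$ for every $s$. So for some $s$, the point $y$ lies outside the open orbit of $\Gamma$ in $\ell_s(y)$, where $\Gamma\subseteq H$ is the stabilizer of $\ell_s(y)$. Take $z$ in that open orbit. Then $\dim Hz>\dim Hy$, so by descending induction $\Gamma_z=H_z$ is connected. As $\Gamma/\Gamma_z$ is connected, so is $\Gamma$. The finite orbit $\Gamma y$ is therefore a point, and $H_y=\Gamma$ is connected.
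\end{proof}

\begin{cor}\label{unipcor}
For an exotic triple, suppose that $H_y$ is unipotent and that $Hy$ is not open. Then for some $s$, the set $\ell_s(y)\setminus\{y\}$ lies in a single orbit, which has larger dimension than $Hy$ and unipotent stabilizers.
\end{cor}
\begin{proof}
The last two symmetric pairs above are not split, so all their stabilizers contain nontrivial tori. Hence $y\in X^\circ$. In the preceding proof $\Gamma=H_y$ is now unipotent, so its open orbit in $\ell_s(y)$ is an affine line.
\end{proof}

\section{Bott--Samelson complexes}

We use coefficients in $\kk=\overline{\Q}_\ell\cong\C$. Let $\cD=D^b_H(X)$ be the constructible equivariant derived category, and let $\theta_s=\pi_s^*\pi_{s*}[1]$. The functor $\theta_s$ is self-adjoint. Write $\Delta_\cO$ for the constant sheaf on an orbit $\cO$, extended by zero.

The following definitions apply to admissible triples and also to the triples $(G,K,0)$ of Table \ref{models}. In row (2), the element $-1\in O_{2n+1}$ acts trivially on the principal block, so from now on we replace $K$ by $SO_{2n+1}$.

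For regular $\lambda$, let $B_\lambda\subset G$ be the Borel subgroup whose roots are positive on $\lambda$. Let $x_\lambda\in G/B$ be its fixed point, and let $V_\lambda^+\subseteq V$ be the sum of the positive weight spaces of $\lambda$. Then $H\cap B_\lambda$ is a Borel subgroup of the identity component $H^\circ$, and
\[
Y_\lambda=H\cdot(V_\lambda^+\times\{x_\lambda\})\cong H\times^{H\cap B_\lambda}V_\lambda^+
\]
is a smooth closed subvariety of $X$. For a symmetric triple, the $Y_\lambda$ are exactly the closed orbits. Put $\cE_\lambda=\kk_{Y_\lambda}[\dim Y_\lambda]$. For a word $\bs=(s_1,\dots,s_r)$, the \emph{Bott--Samelson complex} is
\[
\cE_{\lambda,\bs}=\theta_{s_r}\cdots\theta_{s_1}\cE_\lambda=\varphi_*\kk_Z[\dim Z].
\]
Here $Z$ is the smooth variety of tuples $(v,x_0,\dots,x_r)$ such that $(v,x_0)\in Y_\lambda$ and $x_{i-1},x_i$ have the same image in $G/P_{s_i}$. The projective map $\varphi$ sends such a tuple to $(v,x_r)$.

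Let $\cT\subseteq\cD$ be the thick triangulated subcategory generated by these complexes. They are semisimple by the decomposition theorem. So $\cT$ consists of the objects whose perverse composition factors all occur, up to shift, as summands of Bott--Samelson complexes.

\begin{prop}[{\cite[Proposition 3.6]{bv}, \cite[Section 1.2]{lr}}]\label{blockprop}
For a triple $(G,K,0)$ of Table \ref{models}, the simple objects of $\cT$ are exactly those of the principal block.
\end{prop}

In this case we write $\cT=D^b_K(G/B)_\pr$. The aim of the section is to prove that nothing is missed on the exotic side.

We need some induction functors. Let $\lambda$ be any cocharacter of $S$. Each component $C$ of $X^\lambda$ is a copy of the variety of the Levi triple. Let $C^+$ be the set of $y$ such that $\rho(y)=\lim_{t\to0}\lambda(t)y$ exists and lies in $C$. It is stable under the parabolic subgroup $P_\lambda\subseteq H$ defined by $\lambda$. Define
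\[
I_{\lambda,C}:D^b_{H^\lambda}(C)\to\cD
\]
by pulling back along $\rho$, spreading out to $H\times^{P_\lambda}C^+$, and pushing forward to $X$ with proper supports. If $\lambda$ is regular, then $C$ is a point $(0,x)$ and $C^+=V_\lambda^+\times B_\lambda x$. In that case we write $\Delta(\lambda,x)=I_{\lambda,C}(\kk)$.

\begin{lem}\label{indlem}
For an admissible triple, $\cT$ is generated by the objects $\Delta(\lambda,x)$. Each $I_{\lambda,C}$ maps the category $\cT$ of the Levi triple into $\cT$.
\end{lem}
\begin{proof}
Fix a regular $\lambda$. Taking the external product with $\kk_{V_\lambda^+}$ and inducing from $H\cap B_\lambda$ to $H$ defines a functor $D^b_{B_\lambda}(G/B)\to\cD$ which commutes with the $\theta_s$. It sends the constant sheaves on Schubert cells to the $\Delta(\lambda,x)$, and the usual Bott--Samelson sheaves to shifts of the $\cE_{\lambda,\bs}$. Either family generates $D^b_{B_\lambda}(G/B)$, which proves the first claim.

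For the second, let $\lambda'$ be regular for the Levi triple. The preimage under $\rho$ of the $\lambda'$-attracting cell of $(0,x)\in C$ is the attracting cell of $(0,x)$ for $N\lambda+\lambda'$, where $N\gg0$. By base change, $I_{\lambda,C}$ sends $\Delta(\lambda',x)$ to $\Delta(N\lambda+\lambda',x)$.
\end{proof}

\begin{thm}\label{genthm}
For every admissible triple, $\cT=\cD$.
\end{thm}
\begin{proof}
We use induction on $\dim G/B$. The assertion passes to products. For the symmetric factors, every orbit closure is obtained from a closed orbit by operations $\pi_s^{-1}\pi_s$ \cite{rs}, so it is the image of some $\varphi$, and the assertion follows. We may therefore assume that the triple is exotic.

Most basic triples can be treated directly. If there is one orbit, it is $Y_\lambda$. In row (3) with $n=1$, the three simple objects are two $\cE_\lambda$ and $\theta_s\cE_\lambda$. If $H=Sp_2$ and $V=\C^2$, then $Y_\lambda$ is the blow-up of $V$ at $0$, so
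\begin{equation}\label{blowupeqn}
\theta_s\cE_\lambda=\kk_X[3]\oplus\kk_{\{0\}\times\mathbb{P}^1}[1],
\end{equation}
and again all three simple objects occur. This leaves the non-basic triples, and row (4) with $a=0$, $b\geq2$.

Let $M$ be the space of $H$-invariant $\Q$-valued functions on $X$. By Proposition \ref{connprop}, the stalkwise Euler characteristics of the simple perverse sheaves form a basis of $M$. Let $M_\cT\subseteq M$ be spanned by the functions of the objects of $\cT$. It suffices to prove that $M_\cT=M$. No nonzero cocharacter of $S$ is central in $G$, so Lemma \ref{indlem} and induction give
\begin{equation}\label{indeqn}
I_{\lambda,C}(\cF)\in\cT\quad\text{for all $\cF$, whenever }\lambda\neq0.
\end{equation}

\emph{Step 1: $M$ is spanned by $M_\cT$ and the characteristic functions $1_\cO$ of the orbits with unipotent stabilizers.} Write $S_y$ for a maximal torus of $H_y$. Let $\cO=Hy$, where $1\neq S_y\subseteq S$. Choose a cocharacter $\lambda$ of $S_y$ which has the same fixed points in $X$ and the same centralizer in $H$ as $S_y$. Let $C$ be the component of $X^\lambda$ containing $y$, and put $\cO_\lambda=H^\lambda y$. The function $f$ of $I_{\lambda,C}(\Delta_{\cO_\lambda})$ lies in $M_\cT$. Its value at $y'$ is the Euler characteristic of the fibre over $y'$ of
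\[
H\times^{P_\lambda}\rho^{-1}(\cO_\lambda)\to X.
\]
This equals the Euler characteristic of the set of $S_{y'}$-fixed points in that fibre.

Let $[h,z]$ be such a fixed point. The torus $S'=h^{-1}S_{y'}h$ lies in $P_\lambda$ and fixes $z$. After changing the representative, we may assume $S'\subseteq H^\lambda$. Then $S'$ fixes $\rho(z)\in\cO_\lambda$. The stabilizer of $\rho(z)$ in $H^\lambda$ has $S_y$ as a central maximal torus, so $S'\subseteq S_y$. If $\dim S_{y'}=\dim S_y$, it follows that $S'=S_y$, that $z=\rho(z)$, and hence that $y'\in\cO$. For $y'=y$ it also follows that $h$ normalizes $S_y$. So the fixed points over $y$ form a finite set, which contains $[1,y]$.

Thus $f$ is a positive multiple of $1_\cO$ plus a combination of orbits whose stabilizers have smaller maximal tori. Step 1 follows by induction on $\dim S_y$. In row (4) with $a=0$ and $b\geq2$ there are no unipotent stabilizers, so that case is complete.

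\emph{Step 2: it suffices to show that $\Delta_\cO\in\cT$ for the open orbit $\cO$.} Since $\cT$ is stable under $\theta_s$, the space $M_\cT$ is stable under integration $\int_s$ along lines of type $s$ with respect to Euler characteristic. In the situation of Corollary \ref{unipcor}, let $\cO'$ be the larger orbit. Then $1_{Hy}=\int_s1_{\cO'}-1_{\cO'}$, and we can use descending induction on dimension.

\emph{Step 3: the open orbit.} Let $U=H\times^{H_1}X_1$ be as in Lemma \ref{openlem}. We may assume that $S$ contains a maximal torus $S_1$ of $H_1$. Let
\[
j_!:D^b_{H_1}(X_1)=D^b_H(U)\to\cD
\]
be extension by zero. We claim that its whole image lies in $\cT$. By induction and Lemma \ref{indlem}, it is enough to check this on the generators $\Delta_1(\lambda,x)$ of the source. Here $\lambda$ is a cocharacter of $S_1$ which is regular for $G_1$, and so is nonzero.

View $y=(0,x)\in X_1$ as a point of $X^\lambda$, lying in a component $C$. The set $\rho^{-1}(H^\lambda y)$ is contained in $U$, because $U$ is open and $H$-stable. Now project to $H/H_1$. The points there whose limit lies in $H^\lambda H_1/H_1$ form the single orbit $P_\lambda H_1/H_1$. Indeed, the attracting set of the base point is an affine space, in which the unipotent radical of $P_\lambda$ has an open orbit, and an orbit of a unipotent group in an affine variety is closed. Also $H^\lambda y\cap X_1=S_1y=\{y\}$. Hence
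\[
\rho^{-1}(H^\lambda y)=P_\lambda\times^{P_\lambda\cap H_1}\{z\in X_1\,|\,\textstyle\lim_{t\to0}\lambda(t)z=y\}.
\]
This says that $j_!\Delta_1(\lambda,x)=I_{\lambda,C}(\Delta_{H^\lambda y})$, which lies in $\cT$ by \eqref{indeqn}. The open orbit is contained in $U$, so we are done.
\end{proof}

\section{The equivalence}

Fix a row of Table \ref{models}, with $b\geq1$ in row (4). Unprimed symbols now refer to $(G,K,0)$, and primed symbols to $(G',H,V)$. In every row write $\dim V=2b$. Then $K$ has two components if $b>0$, and is connected otherwise.

Identify the maximal tori of $K$ and $H$ with $S=(\C^\times)^n$, so that the nonzero weights of the standard representations are $\pm\eps_1,\dots,\pm\eps_n$, and those of $V$ are $\pm\eps_1,\dots,\pm\eps_b$. The following facts can be read off from the table.
\begin{enumerate}
\item[(a)] The groups $G$ and $G'$ have the same Weyl group $W$ and the same regular cocharacters in $S$. An $S$-fixed flag is determined by its sequence of weights, and this identifies the finite sets $(G/B)^S$ and $(G'/B')^S$. At corresponding fixed points, the tangent weights of the lines of type $s$ agree up to a positive factor.
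\item[(b)] The groups $N_K(S)/S$ and $N_H(S)/S$ are the same group $W_0$ of signed permutations.
\item[(c)] Up to positive factors, the roots of $H$ are the disjoint union of the roots of $K$ and the weights of $V$.
\end{enumerate}
For instance, in row (1) fact (c) says that the root system $C_n$ is $D_n$ together with the $\pm2\eps_i$. Put $m=\dim Y_\lambda$. By (c), the flag variety of $H$ has dimension $m+b$, so $\dim Y_\lambda'=m+2b$.

Let $A=H^*_S(\pt)$, and let $Q=A^{W_0}=H^*_K(\pt)=H^*_H(\pt)$. Let $R$ be the polynomial ring on the Chern classes of the line bundles $F_i/F_{i-1}$, with $i\leq n$ in rows (3) and (4). It is the same on both sides, with the same $W$-action. Restriction to a fixed flag $x$ gives a surjection $R\to A$, and different $x$ give different surjections. We write $A_x$ for the resulting $A\otimes R$-module $A$.

\begin{prop}\label{homprop}
For Bott--Samelson complexes $\cF_1,\cF_2$ and their primed counterparts, we have
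\[
\dim\Hom^k(\cF_1,\cF_2)=\dim\Hom^k(\cF_1',\cF_2')<\infty\quad\text{for all }k.
\]
Both graded $\Hom$ spaces are torsion-free over $Q$.
\end{prop}
\begin{proof}
By adjunction we may assume that $\cF_1=\cE_\lambda$. Let $\cF_2=\cE_{\kappa,\bs}$, where $\bs$ has length $r$. We compute on the exotic side; the other side is obtained by omitting $V$ and the terms $b$.

The set $\Sigma=V_\lambda^+\times\{x_\lambda\}$ has codimension $m+b$ in $Y_\lambda'$. Induction from a Borel subgroup of $H$ and base change give
\begin{equation}\label{homeqn}
\Hom^k(\cE_\lambda',\cF_2')=H_S^{k+m}(\Sigma,i_\Sigma^!\cF_2')=H^{\mathrm{BM},S}_{r+2b-k}(\varphi^{-1}(\Sigma)).
\end{equation}
Now $\Sigma$ is the full attracting set of $(0,x_\lambda)$ for $\lambda$, and $\varphi$ is proper. So $\varphi^{-1}(\Sigma)$ is the union of the Bia{\l}ynicki-Birula cells \cite{bialynicki} of those fixed points $z=(0,x_0,\dots,x_r)$ which have $x_r=x_\lambda$. The variety $Z'$ is a vector bundle over a smooth projective variety with finitely many fixed points, so these cells form an affine paving. Hence \eqref{homeqn} is a free $A$-module. It has one generator for each such $z$, in degree $r+2b-2d'(z)$, where $d'(z)$ is the number of tangent weights of $Z'$ at $z$ which are positive on $\lambda$.

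On the other side the generators have degrees $r-2d(z)$. They are indexed by the same fixed points, by (a) and (b). So we need to show that $d'(z)=d(z)+b$.

The $r$ Bott--Samelson directions contribute equally, by (a). Write $x_0=x_{u\kappa}$ with $u\in W_0$. The tangent weights of $Y_\kappa$ at $x_0$ are the roots of $K$ which are negative on $u\kappa$. By (c), up to positive factors, those of $Y_\kappa'$ are these same roots, the weights of $V$ negative on $u\kappa$, and the weights of $V$ positive on $u\kappa$. The extra weights are thus all the weights of $V$, and exactly $b$ of them are positive on $\lambda$.
\end{proof}

\begin{lem}\label{faithlem}
On either side, total $S$-equivariant cohomology is a faithful functor on Bott--Samelson complexes and their shifts.
\end{lem}
\begin{proof}
Suppose that $f$ induces zero on $H_S^*$. Invert the nonzero homogeneous elements of $A$ in the $S$-equivariant derived category. By the localization theorem, every object then becomes isomorphic to its restriction to the finite set of fixed points. On such objects, cohomology is faithful. So $f$, as an $S$-equivariant morphism, is killed by some $0\neq c\in A$, and hence by $\prod_{u\in W_0}u(c)\in Q$. Restriction of equivariance to $S$ is injective on morphisms, since $\kk$ has characteristic $0$. By Proposition \ref{homprop}, $f=0$.
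\end{proof}

Let $\cC$ be the category of diagrams $M_+\rightleftarrows M_-$ of graded $Q\otimes R$-modules, in which both maps have degree $2b$. We define functors $\VV:\cD\to\cC$ and $\VV':\cD'\to\cC$. If $b=0$, take $M_+$ to be total equivariant cohomology for $K$ or $H$, and take $M_-=0$.

Suppose that $b>0$. Then $Q^\circ=H^*_{K^\circ}(\pt)$ equals $Q\oplus Q\eta$, where $\eta=\eps_1\cdots\eps_b$ is the Euler class of the standard representation of $SO_{2b}$. For $\VV(\cF)$, let $M_\pm$ be the two eigenspaces of $K/K^\circ$ in $H^*_{K^\circ}(G/B,\cF)$, and let both maps be multiplication by $\eta$. For $\VV'(\cF)$, let $i$ be the inclusion of $\{0\}\times G'/B'$ in $X'$, and put
\[
M_+=H^*_H(X',\cF)[-2b],\qquad M_-=H^*_H(i^!\cF).
\]
The map $M_-\to M_+$ forgets supports. The map $M_+\to M_-$ is $(-1)^b$ times composition with the Gysin morphism $i_*\kk[-4b]\to\kk$. The composite $M_-\to M_+\to M_-$ is multiplication by $(-1)^b$ times the Euler class of $V$, which is $\eta^2$. So the vector plays the part of the component group of $K$.

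\begin{lem}\label{matchlem}
Both $\VV$ and $\VV'$ intertwine $\theta_s$ with the functor $R\otimes_{R^s}(-)[1]$ on $\cC$. Moreover, $\VV(\cE_{\lambda,\bs})\cong\VV'(\cE_{\lambda,\bs}')$.
\end{lem}
\begin{proof}
The first claim is the projective bundle theorem for $\pi_s$, since $R$ is free over $R^s$ on $1$ and the simple root. For the second, we may then assume that $\bs$ is empty. If $b=0$, both objects are $A_{x_\lambda}[m]$.

If $b>0$, then $\VV(\cE_\lambda)$ has $M_\pm=A_{x_\lambda}[m]$, with both maps equal to $\eta$. For $\VV'(\cE_\lambda')$ the modules are the same, by the equality $\dim Y'_\lambda=m+2b$ and the Thom isomorphism. The map $M_-\to M_+$ is the Euler class of $V_\lambda^+$, which is $\pm\eta$. The composite is $\eta^2$, so the other map is $\pm\eta$ with the same sign. Rescaling $M_-$ removes this sign.
\end{proof}

The part of the next result which concerns $\VV$ is in \cite[Section 3]{bv}, and for connected $K$ also in \cite{lr}. We include a proof, along the lines of Ginzburg's argument \cite{ginzburg}.

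\begin{prop}\label{ffprop}
The functors $\VV$ and $\VV'$ are fully faithful on Bott--Samelson complexes and their shifts.
\end{prop}
\begin{proof}
Put $Q^\circ=Q$ if $b=0$. We have $H_S^*=A\otimes_{Q^\circ}H^*_{K^\circ}$ on one side and $H_S^*=A\otimes_QH_H^*$ on the other. So both functors are faithful, by Lemma \ref{faithlem}. By Proposition \ref{homprop} and Lemma \ref{matchlem}, it remains to show that
\[
\dim\Hom^k(\cF_1,\cF)=\dim\Hom_\cC^k(\VV\cF_1,\VV\cF)
\]
for unprimed Bott--Samelson complexes $\cF_1,\cF$. Both $\theta_s$ and $R\otimes_{R^s}(-)[1]$ are self-adjoint, so we may assume that $\cF_1=\cE_\lambda$. Write $x=x_\lambda$.

A morphism $\VV\cE_\lambda\to\VV\cF$ is the same as a $K/K^\circ$-equivariant $Q^\circ\otimes R$-linear map on $H^*_{K^\circ}$. The group $K/K^\circ$ permutes the components of $Y_\lambda$ simply transitively. Also $A$ is a Frobenius extension of $Q^\circ$, so that $\Hom_{Q^\circ}(A,-)\cong A\otimes_{Q^\circ}(-)[2m]$. Therefore
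\[
\Hom^k_\cC(\VV\cE_\lambda,\VV\cF)=\Hom^k_{Q^\circ\otimes R}(A_x[m],H^*_{K^\circ}(\cF))=\Hom^{k+m}_{A\otimes R}(A_x,H_S^*(\cF)).
\]
The last space is the degree $k+m$ part of the submodule of $H_S^*(\cF)$ killed by the kernel $J$ of $A\otimes R\to A_x$.

Up to shift, $H_S^*(\cF)$ is the equivariant Borel--Moore homology of $Z$. Both $\varphi^{-1}(x)$ and its complement are unions of cells for $\lambda$. So there is an exact sequence of free $A$-modules
\[
0\to H^{\mathrm{BM},S}_*(\varphi^{-1}(x))\to H^{\mathrm{BM},S}_*(Z)\to H^{\mathrm{BM},S}_*(Z\setminus\varphi^{-1}(x))\to0.
\]
After localization, the first term is a sum of copies of $A_x$, and the last is a sum of modules $A_{x'}$ with $x'\neq x$. Hence the submodule killed by $J$ is exactly the first term. Its degree $k+m$ part is $H_S^{k+m}(i_x^!\cF)$. This equals $\Hom^k(\cE_\lambda,\cF)$, by the unprimed version of \eqref{homeqn}.
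\end{proof}

We can now prove the exotic localization theorem.

\begin{thm}\label{mainthm}
For each row of Table \ref{models}, there is a triangulated equivalence
\[
\Phi:D^b_K(G/B)_\pr\xrightarrow{\ \sim\ }D^b_H(V\times G'/B').
\]
It is exact for the perverse $t$-structures. On semisimple complexes it commutes with every $\theta_s$, up to natural isomorphism. In particular, the principal block of Harish-Chandra modules for $G_\R$ is equivalent to $\Perv_H(V\times G'/B')$, and its irreducible objects are in bijection with the $H$-orbits in $V\times G'/B'$.
\end{thm}
\begin{proof}
By Proposition \ref{blockprop} and Theorem \ref{genthm}, the semisimple complexes on each side are exactly the summands of sums of shifted Bott--Samelson complexes. By Lemma \ref{matchlem} and Proposition \ref{ffprop}, $\VV$ and $\VV'$ identify these two categories with the same full subcategory of $\cC$. This gives an additive equivalence $\Phi_0$ which commutes with shifts and with the $\theta_s$, and sends $\cE_{\lambda,\bs}$ to $\cE_{\lambda,\bs}'$.

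Let $\cF$ be a finite sum of complexes $\varphi_*\kk_Z$ in which every simple object of the block occurs, and let $\cF'$ be the corresponding sum on the exotic side. Since $\dim Z'-\dim Z=2b$ is constant, $\Phi_0$ identifies their graded endomorphism algebras; call this algebra $\Lambda$. The two triangulated categories are those of perfect modules over the dg algebras $\mathrm{RHom}(\cF,\cF)$ and $\mathrm{RHom}(\cF',\cF')$. So to extend $\Phi_0$ to $\Phi$, it suffices to show that both dg algebras are formal. We use Deligne's weight argument \cite[5.3]{deligne}, which is the same on both sides.

Take split forms, so that all the groups, varieties, maps and fixed points are defined over $\Q$. Choose an automorphism $\sigma$ of $\C$ whose $\ell$-adic cyclotomic character $q$ has infinite order. Working with \'etale sheaves, $\sigma$ acts on the dg category and fixes $\cF$. The group $H_S^*(Z)$ embeds in $H_S^*(Z^S)$. So it is concentrated in even degrees, and $\sigma$ acts on degree $2k$ by $q^{-k}$. By Lemma \ref{faithlem}, the same holds for $\Lambda$.

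Transfer the dg structure to a minimal $A_\infty$-structure $(m_j)$ on $\Lambda$. Then $\sigma$ gives an $A_\infty$-automorphism $(f_j)$ in which $f_1$ is this action. Conjugation by $f_1$ rescales any multilinear map of nonzero degree by a scalar other than $1$. Since $f_j$ has degree $1-j$, successive $A_\infty$ changes of coordinates remove $f_2,f_3,\dots$. Afterwards $f_1$ commutes with each $m_j$. As $m_j$ has degree $2-j$, it vanishes for $j\neq2$. This proves formality.

Finally, let $\cL$ be a simple perverse sheaf in the block. Then $\Phi(\cL)=\cL'[k]$ for some simple $\cL'$ and some $k$. Choose $\cE_{\lambda,\bs}$ in which $\cL$ occurs. By the relative hard Lefschetz theorem, the multiplicity of $\cL[j]$ in $\cE_{\lambda,\bs}$ is an even function of $j$, and so is that of $\cL'[j]$ in $\cE'_{\lambda,\bs}$. These functions differ by translation by $k$, so $k=0$. Thus $\Phi$ matches the simple perverse sheaves, and is $t$-exact. The last sentence of the theorem follows from \cite{bb} and Proposition \ref{connprop}.
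\end{proof}

\begin{exam}
Let $G_\R=GL(2,\R)$. The principal block has three irreducible objects. The discrete series is supported on the closed $O_2$-orbit in $\mathbb{P}^1$. The two characters come from two local systems on the open orbit. Under $\Phi$, the discrete series goes to the constant perverse sheaf on $\{v\in F_1\}$, and the characters go to the two summands in \eqref{blowupeqn}. So the two local systems have become two orbits.
\end{exam}

\section{Cells}

The split Grothendieck group of semisimple complexes is a module for the Hecke algebra of $W$, in which the $\theta_s$ give the Kazhdan--Lusztig generators. For row (1) it is the module of \cite[Section 4]{ht}. For a symmetric pair, the simple objects form a $W$-graph basis \cite{lv}. We write $\cL\succeq\cL'$ if a shift of $\cL'$ is a summand of some $\theta_{s_r}\cdots\theta_{s_1}\cL$. The equivalence classes of this preorder are the \emph{cells}.

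Two $W$-graphs are \emph{dual} if there is a bijection of their vertices which complements the labels and reverses the weighted arrows. Duality reverses $\succeq$ and tensors each cell representation with the sign character. By Vogan's theorem \cite[Sections 13--14]{vogan} (see also \cite{adc}), the principal blocks of $GL(N,\R)$ and $U(\lceil N/2\rceil,\lfloor N/2\rfloor)$ have dual $W$-graphs, and so do those of $Sp(2n,\R)$ and $SO(n+1,n)$. Theorem \ref{mainthm} therefore gives:

\begin{cor}\label{dualcor}
For each row of Table \ref{models}, the simple objects of $\Perv_H(V\times G'/B')$ form a $W$-graph basis, and the $W$-graph is that of the principal block of $G_\R$. The following pairs of triples have dual $W$-graphs:
\[
\begin{array}{rcl}
(GL_{2n},Sp_{2n},\C^{2n})&\text{and}&(GL_{2n},GL_n\times GL_n,0),\\
(GL_{2n+1},Sp_{2n},0)&\text{and}&(GL_{2n+1},GL_{n+1}\times GL_n,0),\\
(SO_{2n+1},GL_n,0)&\text{and}&(Sp_{2n},Sp_{2a}\times Sp_{2b},\C^{2b}),
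\end{array}
\]
where $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$.
\end{cor}

We now examine the first pair. A \emph{type} is a sequence $\gamma=(p_i,q_i)_{i\geq1}$ of pairs of nonnegative integers with $\sum p_i=\sum q_i=n$. Write $\bar p_k$ and $\bar q_k$ for the partial sums, with $\bar p_0=\bar q_0=0$. Write $\gamma\leq\gamma'$ if $\bar p_k\leq\bar p_k'$ and $\bar q_k\leq\bar q_k'$ for all $k$. Call $\gamma$ \emph{dominant} if
\[
\mu=(p_1,q_2,p_3,\dots)\quad\text{and}\quad\nu=(q_1,p_2,q_3,\dots)
\]
are partitions. The bipartitions $(\mu;\nu)$ which arise are those of size $2n$ in which $\mu$ and $\nu$ have the same alternating sum. This is the set $\cQ_{2n}'$ of \cite{ht}, so we identify $\cQ_{2n}'$ with the set of dominant types.

Give $\C^{2n}$ a $\mathbb{Z}/2$-grading of dimension $(n,n)$. The orbits of $GL_n\times GL_n$ on odd nilpotent operators $x$ are classified by dominant types, where $(\bar p_k,\bar q_k)$ is the graded dimension of $\ker x^k$. The Jordan type of $x$ is then the transpose of $\mu+\nu$. We use a theorem of Barbasch and Vogan \cite[Theorem 4.2]{bav}: the associated variety gives a bijection between the cells of $U(n,n)$ and these orbits, and each cell affords the irreducible representation of $S_{2n}$ labelled by the Jordan type. Here $(1^{2n})$ labels the sign representation.

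\begin{prop}\label{orderprop}
For cells $\gamma,\gamma'$ of $U(n,n)$, we have $\gamma\succeq\gamma'$ if and only if $\gamma\leq\gamma'$.
\end{prop}
\begin{proof}
The functors $\theta_s$ cannot enlarge associated varieties, and dimensions of kernels are upper semicontinuous. This proves `only if'.

For any type $\gamma$, let $O_\gamma$ be the variety of graded partial flags $(U_k)$ in which $U_k$ has dimension $(\bar p_k,\bar q_k)$. It is a closed orbit in a partial flag variety. Let $\cL_\gamma$ be the constant perverse sheaf on its preimage in $GL_{2n}/B$. By \cite{borho}, the associated variety of $\cL_\gamma$ consists of the odd $x$ such that $xU_k\subseteq U_{k-1}$ for all $k$, for some flag in $O_\gamma$. For such $x$ we have $U_k\subseteq\ker x^k$. So if $\gamma$ is dominant, this irreducible variety is the closure of the orbit $\gamma$, and $\cL_\gamma$ lies in the cell $\gamma$.

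Suppose that $\delta$ is obtained from a type $\gamma$ by increasing one $\bar p_i$ by $1$, and that $q_{i+1}\leq p_i$. We claim that $\cL_\gamma\succeq\cL_\delta$. Let $N$ be the variety of flags in $O_\gamma$ together with a subspace $U_i\subset\tilde U_i\subseteq U_{i+1}$ such that $\tilde U_i/U_i$ is a line. Forgetting $U_i$ defines a proper map $\psi$ from $N$ to the partial flag variety containing $O_\delta$. The subvariety $N_0\subseteq N$ where $\tilde U_i/U_i$ is even is a $\mathbb{P}^{p_i}$-bundle over $O_\delta$. On each fibre, its normal bundle in $N$ is a sum of $q_{i+1}$ copies of the dual of the line bundle $\tilde U_i/U_i$, which has degree one.

Let $h$ be the Chern class of that line bundle. Multiplication by $h^{p_i-q_{i+1}}$ followed by the Gysin map gives a morphism from a shift of $\kk_{O_\delta}$ to $\psi_*\kk_N$. Restriction to $N_0$ followed by integration along the fibres gives a morphism back. The composite is $\pm\int_{\mathbb{P}^{p_i}}h^{p_i}=\pm1$. So a shift of $\kk_{O_\delta}$ is a summand of $\psi_*\kk_N$. It follows that a shift of $\cL_\delta$ is a summand of the result of pushing $\cL_\gamma$ down to the partial flag variety and pulling it back. That operation is a summand of a product of functors $\theta_s$, up to shift, so the claim holds. The same is true with $p$ and $q$ exchanged.

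Now let $\gamma$ be dominant, and let $\gamma'\neq\gamma$ be any type with $\gamma\leq\gamma'$. Put $d_i=\bar p_i'-\bar p_i$, $e_i=\bar q_i'-\bar q_i$ and $t_i=d_i+e_i$. Dominance of $\gamma$ gives
\[
p_i'-q_{i+1}'\geq t_i-d_{i-1}-e_{i+1},\qquad q_i'-p_{i+1}'\geq t_i-e_{i-1}-d_{i+1}.
\]
Consequently
\[
\sum_i\bigl(d_i(p_i'-q_{i+1}')+e_i(q_i'-p_{i+1}')\bigr)\geq\sum_it_i^2-\sum_it_it_{i+1}>0.
\]
So, up to exchanging $p$ and $q$, there is an $i$ with $d_i>0$ and $p_i'>q_{i+1}'$. Decreasing $\bar p_i'$ by $1$ gives a type $\gamma''\geq\gamma$, and $\cL_{\gamma''}\succeq\cL_{\gamma'}$ by the claim. By induction on $\sum t_i$, we get $\cL_\gamma\succeq\cL_{\gamma'}$.
\end{proof}

Combining this with Corollary \ref{dualcor}, we obtain:

\begin{thm}\label{cellthm}
The cells for the action of $Sp_{2n}$ on $\C^{2n}\times GL_{2n}/B$ are indexed by $\cQ_{2n}'$. The cell $(\mu;\nu)$ affords the irreducible representation of $S_{2n}$ labelled by $\mu+\nu$. We have $(\mu;\nu)\succeq(\rho;\sigma)$ if and only if
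\[
\begin{split}
\mu_1+\nu_2+\mu_3+\cdots&\geq\rho_1+\sigma_2+\rho_3+\cdots,\\
\nu_1+\mu_2+\nu_3+\cdots&\geq\sigma_1+\rho_2+\sigma_3+\cdots
\end{split}
\]
whenever the sums are truncated after the same number of terms.
\end{thm}

This confirms the $W$-graph property, the indexing set and the cell representations predicted in \cite[Conjecture 4.1]{ht}. Our labels come from Vogan duality, and we do not compare them with those given by the exotic Robinson--Schensted correspondence. The next result does not depend on the labelling.

\begin{cor}
For every $n\geq4$, the order predicted in \cite[Conjecture 4.1(3)]{ht} is not the order on cells.
\end{cor}
\begin{proof}
The predicted relation is that $(\mu;\nu)\geq(\rho;\sigma)$ and $(\nu;\mu)\geq(\sigma;\rho)$ in the closure order of the enhanced nilpotent cone. In our notation, this says that $\bar p_k+\bar q_l$ is at least as large for $(\mu;\nu)$ as for $(\rho;\sigma)$ whenever $|k-l|\leq1$. It is implied by the relation in Theorem \ref{cellthm}. Now take
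\[
(\mu;\nu)=(2,2,2\,;\,n-2,n-4),\qquad(\rho;\sigma)=(2,2,1,1\,;\,n-3,n-3).
\]
The differences of the $\bar p_k$, for $k\geq1$, are $(0,-1,0,0,\dots)$, and those of the $\bar q_k$ are $(1,1,1,0,\dots)$. So the predicted relation holds for this pair, but that of Theorem \ref{cellthm} does not. The predicted poset therefore has more comparable pairs than the poset of cells, and the two are not isomorphic.
\end{proof}

\section{Conjectures}

Theorem \ref{mainthm} says nothing about type $D$, the exceptional groups, or blocks other than the principal one. For the remaining blocks of $GL(N,\R)$ there is a natural candidate. These blocks are Vogan dual to the groups $U(p,q)$ with $p+q=N$. For $p\leq q$, let $\check M_{p,q}$ be the relative Langlands dual of $GL_N/(GL_p\times GL_q)$, which is a Whittaker induction from $Sp_{2p}$ \cite{bsv,cdmn}.

\begin{conj}
The block of $GL(N,\R)$ with trivial infinitesimal character which is Vogan dual to $U(p,q)$ is equivalent to the category of finitely generated $B$-equivariant modules over the quantization of $\check M_{p,q}$.
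\end{conj}

For $q-p\leq1$ this is Theorem \ref{mainthm} in rows (1) and (2). For $q-p\geq2$ the block contains no sheaf supported on a closed orbit, so a proof would need a replacement for the functor $\VV$.

\end{document}
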